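\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\hh}{{\mathrm h}}
\newcommand{\vv}{{\mathrm v}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\nh}{\nabla_{\hh}}
\newcommand{\Dh}{\Delta_{\hh}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\dvh}{\dv_{\hh}}

\begin{document}

\title[Partial Gevrey regularity for the anisotropic Navier-Stokes system]
{Partial Gevrey regularity for the 3D anisotropic Navier-Stokes system}
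\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the interior regularity of weak solutions to the three-dimensional
Navier-Stokes system without vertical viscosity. Neither vertical regularity
nor smallness is assumed. We prove that a solution belonging to $L^q_{\loc}$
for a large finite $q$ is of Gevrey class $3$ in all three space variables near
almost every point where the horizontal gradient of its vertical component is
nonzero, and we bound the dimension of the exceptional set. The condition on
the gradient cannot be dropped. The result covers all the solutions constructed
from data in $H^{0,s}(\R^3)$, $s>1/2$. Each of these is shown to have regular
points on almost every horizontal plane on which it does not vanish.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:main}

This paper concerns the incompressible Navier-Stokes system with viscosity in
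the horizontal variables only,
\begin{equation}\label{ANS}
\partial_tu+(u\cdot\nabla)u-\Dh u=-\nabla p,\qquad \dv u=0,
\end{equation}
in an open subset $\mathcal O$ of $\R\times\R^3$. Here
$\Dh=\partial_1^2+\partial_2^2$, $u=(u_\hh,u_3)$ is the velocity and $p$ is the
pressure. The model comes from geophysics, where the vertical eddy viscosity is
much smaller than the horizontal one \cite[Chapter 4]{Ped}.

For the classical system, with $\Delta$ in place of $\Dh$, the smoothing effect
is well understood. Strong solutions are analytic at positive times \cite{FT},
locally bounded weak solutions are smooth in space \cite{Ser}, and suitable
weak solutions are smooth in space away from a small closed set
\cite{CKN,Lin}. None of these statements carries over to \eqref{ANS}. Indeed,
\begin{equation}\label{shear}
u=\big(0,\ e^{-\pi^2t}\sin(\pi x_1)f(x_3),\ 0\big),\qquad p=0,
\end{equation}
is a solution for every bounded function $f$, and it keeps all the
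singularities of $f$.

The theory of \eqref{ANS} has therefore been built on vertical regularity
supplied by the initial datum. Chemin, Desjardins, Gallagher and Grenier
\cite{CDGG} constructed local solutions for data in
$H^{0,s}=H^s(\R_{x_3};L^2(\R^2))$ with $s>1/2$, and Iftimie \cite{Ift} proved
their uniqueness. Critical spaces were reached in \cite{Pai,CZ}, and cylinders
with no-slip walls were treated in \cite{PR}. For data that are merely of finite
energy, even the existence of weak solutions is open; see \cite{GY,DW}.

The works on analytic smoothing ask for much more. Liu and Zhang \cite{LZ}
obtained horizontal analyticity for small data that are analytic in $x_3$, and
Fujii and Li \cite{FL} removed both assumptions on the component $u_3$. Li, Xu
and Zhang \cite{LXZ}, whose paper is the starting point of this one, considered
a strip with no-slip walls. They proved Gevrey smoothing in $(t,x_1,x_2)$ for
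small data of Gevrey class in $x_3$, and pointed to data of finite vertical
regularity as the difficult case. In all these results, the regularity in $x_3$
goes back to an assumption on the datum.

There is, however, a source of vertical regularity in the nonlinear term. Modulo
horizontal derivatives,
\[
[\partial_i,\ \partial_t+u\cdot\nabla]=(\partial_iu_3)\,\partial_3,\qquad i=1,2,
\]
so H\"ormander's bracket condition \cite{Hor} holds formally wherever
$\nh u_3\neq0$. For a passive scalar in a prescribed shear flow, the resulting
Gevrey smoothing was established in \cite{BCZ,ABN}. For the Prandtl equation,
the same mechanism was exploited by Li, Wu and Xu \cite{LWX} under Oleinik's
monotonicity condition; see also \cite{JLY}. In those problems the coefficient
is non-degenerate by hypothesis. For a weak solution of \eqref{ANS} the
quantity $\nh u_3$ is only a measurable function, and its non-vanishing at one
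point says nothing a priori about nearby points or smaller scales.

Our purpose is to show that the formal condition is nevertheless sufficient,
outside a small exceptional set. This gives a partial regularity theorem for
\eqref{ANS} with no assumption on $\partial_3u_\hh$, on the size of the solution
or on its initial datum.

\medskip
\noindent\textbf{Notations.}
\begin{enumerate}[label={(\arabic*)},leftmargin=*]
\item We write $z=(t,x)$, $x=(x_\hh,x_3)$, $\nh=(\partial_1,\partial_2)$ and
$L^p_\vv L^q_\hh=L^p(\R_{x_3};L^q(\R^2))$. The norm of $L^2(\R^4)$ is
$\norm{\cdot}$, and $\fint$ denotes an average.
\item $Q_r(z)$ is the open ball of center $z$ and radius $r$ for the parabolic
distance $\max\{|t-t'|^{1/2},|x_\hh-x'_\hh|,|x_3-x_3'|\}$, and $Q_r=Q_r(0)$.
The associated Hausdorff measures are $\mathcal H^d$. Space-time has dimension
$5$ for this distance.
\item Fix a smooth radial cutoff equal to $1$ on the unit ball and supported in
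the ball of radius $2$. Then $S^\hh_\lambda$ and $S^\vv_k$ are the corresponding
Fourier cutoffs to $|\xi_\hh|\le2\lambda$ and $|\xi_3|\le2k$. For dyadic
$\lambda,k\ge2$ we set $P^\hh_\lambda=S^\hh_\lambda-S^\hh_{\lambda/2}$ and
$P^\vv_k=S^\vv_k-S^\vv_{k/2}$.
\end{enumerate}

\begin{definition}
Let $4\le q<\infty$. A weak solution of class $q$ in $\mathcal O$ is a
distributional solution $(u,p)$ of \eqref{ANS} such that
\[
u\in L^q_\loc(\mathcal O),\qquad p\in L^{q/2}_\loc(\mathcal O),\qquad
\nh u\in L^2_\loc(\mathcal O).
\]
A point is regular if it has a neighborhood on which all the spatial derivatives
of $u$ are continuous and satisfy, for some constant $M$,
\[
\forall\ \beta\in\mathbb Z_+^3,\qquad |\partial_x^\beta u|\le M^{|\beta|+1}(|\beta|!)^3 .
\]
The points that are not regular form the singular set $\mathcal S$, which is
closed in $\mathcal O$. Whenever the limit exists, we put
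\[
b(z)=\lim_{r\to0}\fint_{Q_r(z)}\nh u_3 .
\]
\end{definition}

The main results are the following.

\begin{theorem}[Partial regularity]\label{thm:partial}
There is an absolute constant $q_0$ with the following property. If $(u,p)$ is a
weak solution of class $q\ge q_0$, then there is a set $\mathcal E$ with
$\mathcal H^{3+q_0/q}(\mathcal E)=0$ such that $b(z)$ exists for every
$z\in\mathcal O\setminus\mathcal E$, and $z$ is regular whenever $b(z)\ne0$. In
particular,
\[
\nh u_3=0\quad\text{almost everywhere on }\mathcal S .
\]
\end{theorem}

The exceptional set is determined by the local dissipation alone.

\begin{theorem}[Regularity criterion]\label{thm:criterion}
Let $(u,p)$ be a weak solution of class $q\ge q_0$, let $q_0/q\le\alpha\le1$,
and let $z_0\in\mathcal O$ satisfy
\begin{equation}\label{morrey}
\limsup_{r\to0}\ r^{-3-\alpha}\int_{Q_r(z_0)}|\nh u|^2<\infty .
\end{equation}
Then $b(z_0)$ exists. If $b(z_0)\neq0$, then $z_0$ is regular.
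\end{theorem}

\begin{corollary}\label{cor:holder}
Let $(u,p)$ be of class $q$ for every finite $q$, and let $u$ be locally
H\"older continuous with some positive exponent. Then $\nh u_3$ is continuous
and $\mathcal S\subset\{\nh u_3=0\}$.
\end{corollary}

In the whole space we can verify the hypotheses for the standard solutions. We
can also show that the degenerate situation \eqref{shear} does not occur there.

\begin{theorem}[Smoothing in the whole space]\label{thm:whole}
Let $u\in L^\infty(0,T;L^2(\R^3))$ solve \eqref{ANS} in $(0,T)\times\R^3$ with
$p=(-\Delta)^{-1}\sum\partial_i\partial_j(u_iu_j)$, and suppose that
\begin{equation}\label{class}
\nh u\in L^2\big(0,T;\,L^2(\R^3)\cap L^\infty_\vv L^2_\hh\big).
\end{equation}
\begin{enumerate}[(i),leftmargin=*]
\item $(u,p)$ is of class $q$ for every finite $q$. Hence the singular set lies
in $\{b=0\}$, up to a set of parabolic dimension at most $3$.
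\item For almost every $(t,x_3)$, either $u(t,\cdot,x_3)\equiv0$ or the plane
$\{t\}\times\R^2\times\{x_3\}$ contains regular points.
\end{enumerate}
\end{theorem}

\begin{remark}
The solutions of \cite{CDGG} satisfy $\nh u\in L^2(0,T;H^{0,s})$ with $s>1/2$,
and hence \eqref{class}, whatever the size of the datum. Take for instance
$u_0=f(x_3)(-\partial_2\phi,\partial_1\phi,0)$, where $\phi\in C_c^\infty(\R^2)$
is nonzero and $f\in H^s(\R)$ is nowhere smooth. The linear flow $e^{t\Dh}u_0$
has no regular point. The solution of \eqref{ANS} has regular points at almost
every small time, although its vertical component is initially zero. The
smoothing is thus a purely nonlinear effect.
\end{remark}

\begin{remark}
By \eqref{shear}, the set $\{\nh u_3=0\}$ has to be excluded in Theorem
\ref{thm:partial}. Theorems \ref{thm:partial} and \ref{thm:criterion} are local,
so they apply inside any domain, such as the strip of \cite{LXZ}, for any
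boundary condition. Smoothness in time cannot be expected in this generality,
because $u=g(t)\nabla(x_1x_3)$ is a solution for every Lipschitz function $g$.
\end{remark}

\begin{remark}
We state what is not proved. The integrability of order $q_0$ does not follow
from the energy bound, so unlike \cite{CKN} our theorem does not cover general
finite energy solutions. It says nothing about boundary points. We do not show
that $\{\nh u_3=0\}$ is negligible in Theorem \ref{thm:whole}, we do not obtain
analyticity, and we do not claim that the index $3$ is optimal.
\end{remark}

The proof couples two different geometries. As long as $u_3$ is close to a
non-constant affine function of $x_\hh$ at scale $r$, the oscillation of
$u_\hh$ decays on flat cylinders of duration $r^2$, width $r$ and thickness
$r^3$ that move with the fluid. Conversely, the variation of $\nh u_3$ at scale
$r$ is controlled by the horizontal dissipation on the much thicker cylinders
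$Q_r$. This is because the only critical term in the equation for $u_3$ is a
part of the pressure that averages in $x_3$. The two facts close an induction on
scales.

Several tools are borrowed. The decay lemma is proved by compactness, in the
manner of Lin \cite{Lin}. The subelliptic estimate uses the commutator method
of \cite{Hor,Bou}, and the fact that a full derivative may be allowed in the
source term goes back to Perthame and Souganidis \cite{PS}. The role of
horizontal Riesz transforms in the pressure, and the use of the DiPerna-Lions
theory \cite{DL} for $u_\hh$, appear in two dimensions in the work of Demmel and
Wiedemann \cite{DW}.

Sections \ref{sec:vertical}--\ref{sec:gevrey} contain the proof of Theorem
\ref{thm:criterion}. Theorem \ref{thm:partial} and Corollary \ref{cor:holder}
are deduced at the end of Section \ref{sec:gevrey}, and Theorem \ref{thm:whole}
is proved in Section \ref{sec:whole}. Appendix \ref{sec:app} justifies the local
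energy inequality.

The letter $C$ stands for constants that may depend on the solution, on the
point under study, on $q$, $\alpha$ and on fixed cutoff functions, but not on
scales or frequencies. The letter $\delta$ stands for any number of the form
$c/q$ with an absolute constant $c>0$. Only finitely many such numbers occur.
Since $q\ge q_0/\alpha$, we may fix $q_0$ so large that each of them is at most
$10^{-4}\alpha$.

\section{Proof of Theorem \ref{thm:criterion}: estimates on the vertical velocity}
\label{sec:vertical}

Up to the end of Section \ref{sec:gevrey} we take $z_0=0$, fix $R\le1$ with
$\overline{Q_{4R}}\subset\mathcal O$, and write
\[
a=u_3,\qquad m=q/2,\qquad E(z,r)=r^{-3}\int_{Q_r(z)}|\nh u|^2 .
\]

\subsection{The equation for the vertical velocity}
Let $v=\chi u$, where $\chi\in C_c^\infty(Q_{4R})$ equals $1$ on $Q_{3R}$, and
define
\begin{equation}\label{pi}
\left\{
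\begin{aligned}
\pi&=(-\Delta)^{-1}\dvh\big[\dvh(v_\hh\otimes v_\hh)+2\partial_3(v_3v_\hh)-\nh v_3^2\big],\\
\Pi&=(-\Delta)^{-1}\big[2\Dh(v_3v_\hh)-\partial_3\dvh(v_\hh\otimes v_\hh)+\partial_3\nh v_3^2\big].
\end{aligned}
\right.
\end{equation}
Both are linear combinations of terms $\partial_i\partial_j(-\Delta)^{-1}(v_kv_l)$
\emph{with $i\in\{1,2\}$}, and both belong to $L^m(\R^4)$. One checks directly
that
\begin{equation}\label{piid}
-\Delta(\pi-v_3^2)=\sum\partial_i\partial_j(v_iv_j),\qquad
\partial_3\pi=-\dvh(2v_3v_\hh+\Pi).
\end{equation}
Hence $p_*=p+a^2-\pi$ is harmonic in $x$ on $Q_{3R}$, and its spatial
derivatives are locally in $L^m_tL^\infty_x$. The third equation in \eqref{ANS}
becomes
\begin{equation}\label{eqa}
\partial_ta-\Dh a=\dvh(au_\hh+\Pi)-\partial_3p_*\quad\text{in }Q_{3R}.
\end{equation}

\begin{lemma}[H\"older continuity of $u_3$]\label{lem:holder}
In $Q_{3R}$ we have $\nh a\in L^m_\loc$, and $a$ is locally H\"older continuous
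of exponent $2/5$ for the Euclidean distance. If $\zeta\in C_c^\infty(Q_{3R})$,
$A=\zeta a$ and $A_\lambda=P^\hh_\lambda A$, then
\begin{equation}\label{Alambda}
\norm{A_\lambda}_{L^\infty}\le C\lambda^{-1+\delta},\qquad
\norm{\nabla_{t,x}A_\lambda}_{L^m}\le C\lambda ,
\end{equation}
and each function $\nh S^\hh_\lambda A$ is continuous.
\end{lemma}

\begin{proof}
By \eqref{eqa}, $(\partial_t-\Dh)A$ lies in $\dvh L^m+L^m$. The $L^m$ estimate
for the heat equation in $(t,x_\hh)$ gives $\nh A\in L^m$. As $\zeta$ is
arbitrary, $\nh a\in L^m_\loc$. Therefore, for some $G_1,G_2\in L^m$,
\begin{equation}\label{eqA}
(\partial_t-\Dh)A=\dvh(\zeta au_\hh+\zeta\Pi)+G_1,\qquad
\partial_3A=-\dvh(\zeta u_\hh)+G_2 .
\end{equation}
It follows that $\norm{A_\lambda}_{L^m}\le C\lambda^{-1}$ and
$\norm{\nabla_{t,x}A_\lambda}_{L^m}\le C\lambda$. It also follows that
$S^\hh_\lambda A$ and its horizontal derivatives lie in $W^{1,m}(\R^4)$. The
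Gagliardo-Nirenberg and Morrey inequalities in $\R^4$ yield
\[
\norm{A_\lambda}_{L^\infty}\le C\lambda^{-1+8/m},\qquad
|A_\lambda(z)-A_\lambda(z')|\le C\lambda|z-z'|^{1-4/m}.
\]
Summing the second bound over $\lambda\le|z-z'|^{-1/2}$ and the first over the
remaining $\lambda$, we obtain the H\"older exponent $\frac12-\frac4m\ge\frac25$.
\end{proof}

\subsection{Control of the shear by the dissipation}
From now on $\zeta=1$ on $Q_{2R}$. Estimate \eqref{Alambda} just fails to make
$\nh a$ bounded. The next lemma improves it where the dissipation is small.

\begin{lemma}[Estimate on $\nh A_\lambda$]\label{lem:shear}
Fix $0<\kappa\le1$. If $z\in Q_R$ and $\lambda=\rho^{-1-\kappa}\ge2$ is dyadic
with $\rho\le R$, then
\[
|\nh A_\lambda(z)|\le C\lambda^{-1/3}+C\rho^{-4\kappa-\delta}E(z,\rho)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $J$ be a mollifier in $x_3$ whose kernel is supported in
$[-\lambda^{-3},\lambda^{-3}]$. By \eqref{Alambda} and Morrey's inequality,
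$\norm{(1-J)\nh A_\lambda}_{L^\infty}\le C\lambda^{-1+\delta}$. So it suffices
to bound $J\nh A_\lambda(z)$. With the constant $c=a(z)$, \eqref{eqA} gives
\[
(\partial_t+c\partial_3-\Dh)A=\dvh\Pi+\dvh\big(\zeta(a-c)u_\hh-(1-\zeta)\Pi\big)+G_1+cG_2 .
\]
We apply $J\nh P^\hh_\lambda$ and use Duhamel's formula.

{\it Step 1. The terms other than $\dvh\Pi$.} For $s>0$ and any $N$, the kernel
of $J\nh^jP^\hh_\lambda e^{s(\Dh-c\partial_3)}$ is bounded by
\[
C_N\lambda^{j+5}(1+\lambda^2s+\lambda|y_\hh|)^{-N}\,
\mathbf 1_{\{|y_3-cs|\le\lambda^{-3}\}}.
\]
The norm of this function in $L^{m'}(ds\,dy)$ is at most
$C\lambda^{j-2+7/m}$. Taking $j=1$, we see that $G_1+cG_2$ contributes
$O(\lambda^{-1+\delta})$. At the point $z-(s,y)$, both $\zeta(a-c)$ and
$1-\zeta$ are $O(|(s,y)|^{2/5})$. On the support of the kernel we have
$|(s,y)|\le C\lambda^{-1}(1+\lambda^2s+\lambda|y_\hh|)$. Taking $j=2$, we see
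that the term containing these two factors contributes
$O(\lambda^{-2/5+\delta})$.

{\it Step 2. The term $\dvh\Pi$.} It is a combination of terms
$\partial_i\partial_j(-\Delta)^{-1}\nh(v_kv_l)$ with $i\le2$. After Fourier
transform in $x_\hh$ only, $(-\Delta)^{-1}$ and $\partial_3(-\Delta)^{-1}$ are
the convolutions in $x_3$ with
\begin{equation}\label{green}
\frac{e^{-|\xi_\hh||y_3|}}{2|\xi_\hh|}\qquad\text{and}\qquad
-\frac{\operatorname{sgn}y_3}{2}\,e^{-|\xi_\hh||y_3|}.
\end{equation}
Hence the kernel of
$\nh P^\hh_\lambda e^{s\Dh}\partial_i\partial_j(-\Delta)^{-1}$ is bounded by
$C_N\lambda^4(1+\lambda^2s+\lambda|y|)^{-N}$. This bound survives the
mollification $J$ and the vertical translation by $cs$. Since
$|v||\nh v|\in L^1$ and $\lambda\rho=\rho^{-\kappa}$, the contribution is at
most
\[
C\lambda^4\int_{Q_\rho(z)}|u||\nh u|+C_N\lambda^4\rho^{\kappa N}
\le C\lambda^4\rho^{4-5/q}E(z,\rho)^{1/2}+C\lambda^{-1},
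\]
for $N$ large. As $\lambda^4\rho^4=\rho^{-4\kappa}$, the lemma follows.
\end{proof}

We shall also use the local energy inequality, which is proved in Appendix
\ref{sec:app}. Let $\ell\in\R^2$ and $w=u_\hh-\ell$. If $\phi\ge0$ has compact
support in $\mathcal O$ and is $C^1$ in $t$ and smooth in $x$, then
\begin{equation}\label{LEI}
\int|\nh w|^2\phi\le\int|w|^2\,\big|\partial_t\phi+u\cdot\nabla\phi+\Dh\phi\big|
+2\int\big(p^2\phi+|p||w||\nh\phi|\big).
\end{equation}

\section{Proof of Theorem \ref{thm:criterion}: subelliptic estimates}
\label{sec:sub}

This section is linear. We fix $b\in\R^2\setminus\{0\}$ and a disc
$D\subset\R^2$, and all constants depend only on $b$.

\subsection{Gain of a third of a vertical derivative}

\begin{lemma}\label{lem:sub}
There is an absolute constant $\eps_0>0$ with the following property. Let
$c\in L^\infty(\R\times D\times\R)$ satisfy $|\nh c-b|\le\eps_0|b|$. Let
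$f,\nh f,F,g\in L^2(\R^4)$ satisfy
\[
\partial_tf+c\,\partial_3f=\dvh F+g .
\]
Assume that $f$ has compact support in $t$, has vertical spectrum in
$\{k/2\le|\xi_3|\le2k\}$, and vanishes unless
$\operatorname{dist}(x_\hh,\R^2\setminus D)\ge2\eta$, where $\eta>0$. Then
\[
\norm f\le C\big(\eta\norm{\nh f}+k^{-1}\eta^{-2}\norm F+k^{-1}\eta^{-1}\norm g\big).
\]
\end{lemma}

\begin{proof}
Let $\varphi_\eta$ be an even mollifier on $\R^2$ supported in
$\{|y|\le\eta\}$. Let $B$ be the horizontal convolution with
$|b|^{-2}b\cdot\nabla\varphi_\eta$, and put $\psi=\partial_3f$. The operator $B$
is antisymmetric, and $B\partial_3$ is symmetric. We take the scalar product of
the equation with $B\psi$. The time derivative drops out, and we get
\[
\tfrac12\big([c,B]\psi,\psi\big)=(c\psi,B\psi)=\langle\dvh F+g,B\psi\rangle .
\]
The right-hand side is at most
$C(\eta^{-2}\norm F+\eta^{-1}\norm g)\norm\psi$ in absolute value. Next,
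\[
[c,B]\psi(x_\hh)=|b|^{-2}\int b\cdot\nabla\varphi_\eta(y)\,
\big(c(x_\hh)-c(x_\hh-y)\big)\,\psi(x_\hh-y)\,dy .
\]
The difference in the integrand equals $b\cdot y$ up to an error of at most
$\eps_0|b||y|$, and $|b|^{-2}\int(b\cdot\nabla\varphi_\eta)(b\cdot y)\,dy=-1$.
Thus, for $\eps_0$ small,
\[
\norm{[c,B]\psi+\psi}\le C\eta\norm{\nh\psi}+\tfrac12\norm\psi .
\]
It follows that
$\norm\psi\le C(\eta\norm{\nh\psi}+\eta^{-2}\norm F+\eta^{-1}\norm g)$. We
conclude with $\norm\psi\ge k\norm f/2$ and
$\norm{\nh\psi}\le2k\norm{\nh f}$.
\end{proof}

\begin{corollary}\label{cor:sub}
Let $c$ and $f$ be as in Lemma \ref{lem:sub} with $\eta=k^{-1/3}$, except that
the equation is
\[
\partial_tf+\partial_3(cf)-\Dh f=\dvh F+g .
\]
If $\norm{\partial_3c}_{L^\infty}\le Mk^{3/5}$ and $k\ge k_0(M,b)$, then
\[
k^{1/3}\norm f+\norm{\nh f}\le C\big(\norm F+k^{-1/3}\norm g\big).
\]
\end{corollary}

\begin{proof}
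Put $X=k^{1/3}\norm f+\norm{\nh f}$ and $Y=\norm F+k^{-1/3}\norm g$. We apply
Lemma \ref{lem:sub} with $F+\nh f$ and $g-f\partial_3c$ in place of $F$ and $g$.
This gives $X\le C(\norm{\nh f}+Y+Mk^{-1/15}X)$. The energy identity gives
$\norm{\nh f}^2\le XY+Mk^{-1/15}X^2$. The claim follows for large $k$.
\end{proof}

\subsection{Decay of the oscillation}
Let $\Gamma_r=\{|t|<r^2,\ |x_\hh|<r,\ |x_3|<r^3\}$.

\begin{lemma}\label{lem:decay}
There is $C_1=C_1(b)$ such that, for each $0<\theta\le1/4$, the following holds
with some $\eps_1=\eps_1(b,\theta)>0$. Suppose that
\[
\partial_tW+\partial_3(cW)-\Dh W=\dvh F\quad\text{in }\Gamma_{1/2},
\]
and that, with norms taken on $\Gamma_{1/2}$,
\[
\norm W_{L^2}+\norm{\nh W}_{L^2}\le1,\qquad
\norm{c-b\cdot x_\hh}_{L^\infty}+\norm F_{L^2}\le\eps_1 .
\]
Then $\fint_{\Gamma_\theta}\big|W-\fint_{\Gamma_\theta}W\big|^2\le C_1\theta^2$.
\end{lemma}

\begin{proof}
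The vector fields $\partial_1$, $\partial_2$,
$\partial_t+(b\cdot x_\hh)\partial_3$ and their brackets span $\R^4$. By
H\"ormander's theorem \cite{Hor}, all distributional solutions of
\begin{equation}\label{kolm}
\partial_tW+(b\cdot x_\hh)\partial_3W-\Dh W=0\quad\text{in }\Gamma_{1/2}
\end{equation}
are smooth. By the closed graph theorem, they satisfy
$\norm W_{C^1(\Gamma_{1/4})}\le C\norm W_{L^2(\Gamma_{1/2})}$. We choose $C_1$
so that the conclusion holds with $C_1/2$ for solutions of \eqref{kolm} of norm
at most $1$.

Suppose the lemma fails for some $\theta$. Take counterexamples $(W_n,c_n,F_n)$
with $\eps_1\to0$. A weak limit of $W_n$ solves \eqref{kolm}, so we reach a
contradiction once $(W_n)$ is shown to be relatively compact in
$L^2(\Gamma_{1/4})$. Let $f_n=\phi W_n$, where
$\phi\in C_c^\infty(\Gamma_{1/2})$ equals $1$ on $\Gamma_{1/4}$. Then
\[
\partial_tf_n+(b\cdot x_\hh)\partial_3f_n=\dvh\tilde F_n+g_n+\partial_3H_n,
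\qquad H_n=(b\cdot x_\hh-c_n)f_n .
\]
Here $\tilde F_n$ and $g_n$ are bounded in $L^2$, and $\norm{H_n}\to0$. We apply
Lemma \ref{lem:sub} to $P^\vv_kf_n$ with $c=b\cdot x_\hh$ on a large disc, and
sum the squares over $k>K$. For every $0<\eta\le1$ we get
\[
\norm{(1-S^\vv_K)f_n}\le C\big(\eta+K^{-1}\eta^{-2}+\eta^{-1}\norm{H_n}\big).
\]
Hence $\lim_{K\to\infty}\limsup_{n\to\infty}\norm{(1-S^\vv_K)f_n}=0$. For fixed
$K$, the sequence $S^\vv_Kf_n$ is bounded in $L^2_tH^1_x$, and its time
derivative is bounded in $L^2_tH^{-1}_x$. It is therefore relatively compact in
$L^2_\loc$, which ends the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:criterion}: persistence of the shear}
\label{sec:persist}

We now combine the two preceding sections.

\begin{proposition}\label{prop:persist}
Under the hypotheses of Theorem \ref{thm:criterion}, the limit $b=b(0)$ exists.
If $b\ne0$, then for every $\eps>0$ there is a cylinder centered at $0$ on which
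$u$ is bounded and $|\nh a-b|\le\eps$.
\end{proposition}

Throughout this section
\[
\sigma=\alpha/20,\qquad\kappa=\alpha/640,
\]
and $r_*$ is a small radius, to be chosen last. The constants $C$ do not depend
on $r_*$. By \eqref{morrey}, $E(0,\rho)\le C\rho^\alpha$ for $\rho\le2R$. For
$z\in Q_{r_*}$ this gives $E(z,\rho)\le C\rho^\alpha$ when $r_*\le\rho\le R$. It
also gives $E(z,\rho)\le C(r_*/\rho)^3r_*^\alpha$ when $\rho\le r_*$. In
particular, for $r_*$ small,
\begin{equation}\label{start}
E(z,\rho)\le Cr_*^{5\alpha/8}\le\rho^\sigma\qquad\text{if }z\in Q_{r_*}\text{ and }
r_*^{1+\alpha/8}\le\rho\le r_* .
\end{equation}

\subsection{Flatness of the vertical velocity}
Let $\lambda=\rho^{-1-\kappa}$. Since $\sigma/2-4\kappa-\delta\ge\sigma/4$, Lemma
\ref{lem:shear} shows that
\begin{equation}\label{summable}
E(z,\rho)\le C\rho^\sigma\quad\Longrightarrow\quad
|\nh A_\lambda(z)|\le C\lambda^{-\sigma/8}.
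\end{equation}
This applies at $z=0$, so we may define
$b=\lim_{\Lambda\to\infty}\nh S^\hh_\Lambda A(0)$. For $r>0$ let $\Lambda(r)$ be
the largest dyadic number not exceeding $r^{-1-\kappa}$, and put
$A^r=S^\hh_{\Lambda(r)}A$. By \eqref{Alambda},
\begin{equation}\label{tail}
\norm{A-A^r}_{L^\infty}\le Cr^{(1+\kappa)(1-\delta)}\le Cr^{1+\kappa/2}.
\end{equation}

\begin{lemma}\label{lem:flat}
Let $\eps>0$, and let $r_*$ be small enough. If $z\in Q_{r_*}$, $0<r\le r_*$, and
$E(z,\rho)\le\rho^\sigma$ for all $\rho\in[r,r_*]$, then
$|\nh A^r(z)-b|\le\eps$.
\end{lemma}

\begin{proof}
By \eqref{summable}, $|\nh A_\lambda(z)|\le C\lambda^{-\sigma/8}$ for all
$\lambda\le\Lambda(r)$. The same bound holds at $0$ for all $\lambda$. Fix a
dyadic $\Lambda_0$ such that $C\sum_{\lambda>\Lambda_0}\lambda^{-\sigma/8}\le\eps/3$.
For $r_*$ small we have $\Lambda(r)\ge\Lambda_0$, and the continuous function
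$\nh S^\hh_{\Lambda_0}A$ oscillates by at most $\eps/3$ on $Q_{r_*}$.
\end{proof}

By \eqref{start}, the lemma applies with $r=r_*$ at every point of $Q_{r_*}$.
Moreover, \eqref{tail} and the divergence theorem in $x_\hh$ give
$|\fint_{Q_r}\nh(A-A^r)|\le Cr^{\kappa/2}$. Thus $\fint_{Q_r}\nh a\to b$ as
$r\to0$. This proves the first assertion of Proposition \ref{prop:persist}, and
we assume from now on that $b\ne0$.

\subsection{Flat cylinders moving with the fluid}
Recall that $a$ is bounded and continuous on $Q_{2R}$. For each
$z=(t,x)\in Q_R$ we choose, by Peano's theorem, one solution $\gamma_z$ of
\[
\dot\gamma_z(t')=a\big(t',x_\hh,\gamma_z(t')\big),\qquad\gamma_z(t)=x_3 .
\]
Uniqueness will not be needed. For small $r$ we set
\begin{gather*}
\Gamma_r(z)=\big\{(t',x'):\ |t'-t|<r^2,\ |x'_\hh-x_\hh|<r,\ |x_3'-\gamma_z(t')|<r^3\big\},\\
\Theta(z,r)=\fint_{\Gamma_r(z)}\Big|u_\hh-\fint_{\Gamma_r(z)}u_\hh\Big|^2 .
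\end{gather*}
The set $\Gamma_r(z)$ is contained in $Q_r(z)$ and has measure $4\pi r^7$.

\begin{lemma}[Covering]\label{lem:cover}
For $z\in Q_{R/2}$ and small $r$, the cylinder $Q_r(z)$ is covered by at most
$7r^{-2}$ sets $\Gamma_r(z_i)$ with $z_i\in Q_{2r}(z)$.
\end{lemma}

\begin{proof}
Take $z_i=(t,x_\hh,x_3+ir^3/2)$ for the integers $|i|\le3r^{-2}$. As long as
$|\gamma_{z_{i+1}}-\gamma_{z_i}|\le r^3$, the derivative of this difference is
$O(r^{6/5})$ by Lemma \ref{lem:holder}. Since $r^2r^{6/5}=o(r^3)$, consecutive
curves remain at distance less than $r^3$ for $|t'-t|<r^2$. During this time each
curve moves by $O(r^2)$. So the first curve stays below $x_3-r$, and the last
stays above $x_3+r$.
\end{proof}

\begin{lemma}[One step of decay]\label{lem:step}
There are $\theta\in(0,1/4]$ and $\eps_2>0$, depending only on $b$, such that
the following holds for $z\in Q_{R/2}$ and all small $r$. If
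$|\nh A^r-b|\le\eps_2$ on $Q_r(z)$, and if $\Theta(z,r)\le Y$ for some
$Y\ge r^{1/2}$, then
\[
r^2\fint_{\Gamma_{r/2}(z)}|\nh u_\hh|^2\le CY,\qquad
\Theta(z,\theta r)\le\theta^{1/2}Y .
\]
\end{lemma}

\begin{proof}
Let $w$ be $u_\hh$ minus its average on $\Gamma_r(z)$. We use the coordinates
\[
t'=t+r^2s,\qquad x'_\hh=x_\hh+ry_\hh,\qquad x_3'=\gamma_z(t')+r^3y_3,
\]
in which $\Gamma_r(z)$ becomes $\Gamma_1$. The horizontal equations of
\eqref{ANS} turn into
\begin{equation}\label{rescaled}
\partial_sw+\partial_{y_3}(cw)-\Delta_{y_\hh}w
=-r\dv_{y_\hh}(u_\hh\otimes w+p\,\mathrm{Id}),\qquad c=\frac{a-\dot\gamma_z}{r}.
\end{equation}
By Lemma \ref{lem:holder},
$|a(t',x_\hh,x_3')-\dot\gamma_z(t')|\le Cr^{6/5}$ on $\Gamma_r(z)$. Together with
\eqref{tail} and the hypothesis on $\nh A^r$, this gives, for $r$ small,
\[
\norm{c-b\cdot y_\hh}_{L^\infty(\Gamma_1)}\le\eps_2+Cr^{\kappa/2}+Cr^{1/5}\le2\eps_2 .
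\]
We take $\eps_2\le1$. Since $\Gamma_r(z)$ has measure $4\pi r^7$, the norms of
$u$ and $w$ in $L^q(\Gamma_1)$ and the norm of $p$ in $L^m(\Gamma_1)$ are
$O(r^{-\delta})$.

In \eqref{LEI} we choose $\phi$ to be a fixed function of $(s,y)$, supported in
$\Gamma_1$ and equal to $1$ on $\Gamma_{1/2}$. In the original variables,
\[
|\partial_t\phi+a\partial_3\phi+\Dh\phi|\le C(b)r^{-2},\qquad|\nh\phi|\le Cr^{-1}.
\]
For $r$ small we obtain
\[
r^2\fint_{\Gamma_{r/2}(z)}|\nh w|^2\le C(b)Y+Cr^{1-\delta}\le2C(b)Y .
\]
This is the first estimate. It shows that $W=w/(C_2Y^{1/2})$ satisfies the
normalization of Lemma \ref{lem:decay} for some $C_2=C_2(b)$. By
\eqref{rescaled}, the corresponding $F$ has $L^2$ norm $O(r^{3/4-\delta})$. Fix
$\theta$ such that $C_1C_2^2\theta^2\le\theta^{1/2}$, and then fix
$\eps_2\le\eps_1(b,\theta)/4$. For small $r$, Lemma \ref{lem:decay} gives the
second estimate.
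\end{proof}

\subsection{Induction on scales}

\begin{proof}[Completing the proof of Proposition \ref{prop:persist}]
We may assume $\eps\le\eps_2$. Put
\[
r_j=\theta^jr_*/100,\qquad R_j=r_*/2+20r_j,\qquad L=r_*^{-1/2-\kappa},
\]
so that $R_0<r_*$ and $R_{j+1}\le R_j-15r_j$. We claim that, if $r_*$ is small
enough, then for all $j\ge0$ and all $z\in Q_{R_j}$,
\begin{equation}\label{induction}
E(z,\rho)\le\rho^\sigma\ \text{ for }r_j\le\rho\le r_*,\qquad
\Theta(z,r_j)\le Lr_j^{1/2}.
\end{equation}

{\it Step 1. The case $j=0$.} The first bound follows from \eqref{start}. The
second follows from
$\Theta(z,r_0)\le Cr_*^{-\delta}\le r_*^{-\kappa}/10=Lr_0^{1/2}$.

{\it Step 2. From $j$ to $j+1$.} Assume \eqref{induction}. By Lemma
\ref{lem:flat}, $|\nh A^{r_j}-b|\le\eps$ on $Q_{R_j}$. Hence Lemma
\ref{lem:step} applies at every $z\in Q_{R_j-r_j}$ with $Y=Lr_j^{1/2}$. It gives
$\Theta(z,r_{j+1})\le Lr_{j+1}^{1/2}$, as required. It also gives
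\[
\int_{\Gamma_{r_j/2}(z)}|\nh u_\hh|^2\le CLr_j^{5+1/2}.
\]
Now let $z\in Q_{R_{j+1}}$. We cover $Q_{r_j}(z)$ by a bounded number of
cylinders of radius $r_j/2$ centered in it, and apply Lemma \ref{lem:cover} to
each of them. Since $\nh a\in L^m_\loc$, the component $a$ contributes only
$O(r_j^{2-\delta})$ to $E(z,r_j)$. We obtain
\[
E(z,\rho)\le CL\rho^{1/2}\qquad\text{for }r_{j+1}\le\rho\le r_j .
\]
If $\rho\le r_*^{1+\alpha/8}$, then $L\rho^{1/2}\le\rho^{\sigma'}$, where
\[
\sigma'=\frac{\alpha/16-\kappa}{1+\alpha/8}\ge\frac{39\alpha}{720}>\sigma .
\]
So $E(z,\rho)\le\rho^\sigma$ for $r_*$ small, independently of $j$. If
$\rho\ge r_*^{1+\alpha/8}$, the same bound is \eqref{start}. This proves
\eqref{induction} for $j+1$.

{\it Step 3. Conclusion.} By \eqref{induction} and Lemma \ref{lem:flat},
$|\nh A^{r_j}-b|\le\eps$ on $Q_{r_*/2}$ for every $j$. Letting $j\to\infty$, we
get $|\nh a-b|\le\eps$ there.

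Let $z\in Q_{r_*/2}$. The averages of $u_\hh$ on $\Gamma_{r_j}(z)$ and on
$\Gamma_{r_{j+1}}(z)$ differ by at most $\theta^{-7/2}L^{1/2}r_j^{1/4}$, which is
summable. Hence $\fint_{\Gamma_{r_j}(z)}|u_\hh|^2$ is bounded uniformly in $j$
and $z$. By Lemma \ref{lem:cover}, so is $\fint_{Q_{r_j}(z)}|u_\hh|^2$ for
$z\in Q_{r_*/4}$. Lebesgue's differentiation theorem shows that $u_\hh$ is
bounded on $Q_{r_*/4}$, and $a$ is bounded by Lemma \ref{lem:holder}.
\end{proof}

\section{Proof of Theorem \ref{thm:criterion}: Gevrey smoothing effect}
\label{sec:gevrey}

By Proposition \ref{prop:persist}, there is a cylinder $Q$ centered at $0$ on
which $u$ is bounded and
\[
|\nh a-b|\le\eps_0|b|/C_* ,
\]
where $C_*\ge1$ is the $L^1$ norm of the kernel of $S^\vv_k$.

The estimates of Section \ref{sec:sub} require a coefficient defined for all
$t$ and $x_3$. Given a compact set $\mathcal K\subset Q$, choose a disc $D$ that
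contains the horizontal projection of $\mathcal K$ and is relatively compact in
that of $Q$. Choose also a smooth cutoff $0\le\vartheta(t,x_3)\le1$, equal to
$1$ on $\mathcal K$ and compactly supported in the projection of $Q$. Then
\begin{equation}\label{abar}
\bar a=b\cdot x_\hh+\vartheta\,(a-b\cdot x_\hh)
\end{equation}
agrees with $a$ on $\mathcal K$. On $\R\times D\times\R$, both $\bar a$ and all
the functions $S^\vv_k\bar a$ satisfy the hypothesis on $c$ in Lemma
\ref{lem:sub}.

\subsection{Smoothness}
Let $\mathcal B^s$ be the space of $f\in L^2(\R^4)$ such that
$\sup_kk^s\norm{P^\vv_kf}<\infty$. Thus $\mathcal B^s=L^2$ for $s\le0$. By Bony's
decomposition in $x_3$ \cite{Bony}, $\mathcal B^s$ is stable under multiplication
by test functions, and $\mathcal B^s\cap L^\infty$ is an algebra.

\begin{lemma}\label{lem:smooth}
All the spatial derivatives of $u$ are continuous in $Q$.
\end{lemma}

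\begin{proof}
We use repeatedly that, on any subcylinder where a cutoff
$\chi'\in C_c^\infty(Q)$ equals $1$,
\begin{equation}\label{plocal}
p=(-\Delta)^{-1}\sum\partial_i\partial_j(\chi'u_iu_j)+p',
\end{equation}
where $p'$ is harmonic in $x$ and its spatial derivatives are locally in
$L^2_tL^\infty_x$.

{\it Step 1. Vertical derivatives.} We show that the property
\begin{equation}\label{Bs}
u\in\mathcal B^s_\loc(Q),\qquad\nh u_\hh\in\mathcal B^{s-1/3}_\loc(Q),
\end{equation}
which holds for $s=0$, passes from $s$ to $s+1/15$. Under \eqref{Bs}, we have
$p\in\mathcal B^s_\loc$ by \eqref{plocal}, and $a\in\mathcal B^{s+2/3}_\loc$
because $\partial_3a=-\dvh u_\hh$. So only $u_\hh$ needs to be treated.

Let $\phi\in C_c^\infty(Q)$ and $f=\phi u_\hh$, and define $\bar a$ by
\eqref{abar} with $\mathcal K=\operatorname{supp}\phi$. Then
\[
\partial_tf+\partial_3(\bar af)-\Dh f=\dvh F+g,
\]
where
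\[
F=-\phi(u_\hh\otimes u_\hh+p\,\mathrm{Id})-2\nh\phi\otimes u_\hh,\qquad
g=(\partial_t\phi+u\cdot\nabla\phi+\Dh\phi)u_\hh+p\nh\phi
\]
belong to $\mathcal B^s$. Put $f_k=P^\vv_kf$ and $c_k=S^\vv_{k/16}\bar a$. On
$\R\times D\times\R$ we have
\[
\norm{\partial_3c_k}_{L^\infty}\le Ck^{3/5},\qquad
\norm{\bar a-c_k}_{L^\infty}\le Ck^{-2/5},\qquad
\norm{\bar a-c_k}_{L^2}\le Ck^{-s-2/3}.
\]
Consider the remainder
\[
\mathcal R_k=P^\vv_k(\bar af)-c_kf_k=[P^\vv_k,c_k]f+P^\vv_k\big((\bar a-c_k)f\big).
\]
Only the frequencies $k/8\le|\xi_3|\le8k$ of $f$ enter the commutator, so its
norm is at most $Ck^{-1}k^{3/5}k^{-s}$. The last term has norm at most
\[
C\norm{\bar a-c_k}_{L^2}\norm{S^\vv_kf}_{L^\infty}
+C\norm{\bar a-c_k}_{L^\infty}\norm{(1-S^\vv_k)f}\le Ck^{-s-2/5}.
\]
As $\mathcal R_k$ has vertical spectrum in $\{|\xi_3|\le4k\}$, we get
$\norm{\partial_3\mathcal R_k}\le Ck^{3/5-s}$. Now
\[
\partial_tf_k+\partial_3(c_kf_k)-\Dh f_k=\dvh P^\vv_kF+P^\vv_kg-\partial_3\mathcal R_k,
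\]
and Corollary \ref{cor:sub} gives, for large $k$,
\[
k^{1/3}\norm{f_k}+\norm{\nh f_k}\le Ck^{1/3-s-1/15}.
\]
This is \eqref{Bs} with $s+1/15$ in place of $s$.

{\it Step 2. Horizontal derivatives.} Let $\mathcal A_n$ be the algebra of
functions whose derivatives $\partial_3^j\nh^i$ belong to $L^l_\loc(Q)$ for all
$j\ge0$, $i\le n$ and $l<\infty$. By Step 1, $\partial_3^ju\in L^2_\loc$ for all
$j$. Since $u$ is bounded, the Gagliardo-Nirenberg inequality in $x_3$ gives
$u\in\mathcal A_0$.

If $u\in\mathcal A_n$, then $u\otimes u$ and $p-p'$ belong to $\mathcal A_n$.
Thus $(\partial_t-\Dh)u+\nabla p'$ lies locally in
$\dvh\mathcal A_n+\mathcal A_n$. After localization, the Duhamel integral of
$\nabla p'$ has bounded spatial derivatives of all orders. The $L^l$ estimates
for the heat equation in $(t,x_\hh)$ then give $u\in\mathcal A_{n+1}$. Hence
$u\in\mathcal A_n$ for all $n$. The equation now shows that
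$\partial_t\partial_x^\beta u$ is locally in $L^2_tL^\infty_x$ for all $\beta$,
and the lemma follows.
\end{proof}

\subsection{Gevrey estimates}
We use the classical method of nested domains. Fix $r$ with
$\overline{Q_r}\subset Q$, and let $\bar a$ correspond to
$\mathcal K=\overline{Q_r}$. By Lemma \ref{lem:smooth}, $\partial_3\bar a$ is
bounded. For $0<\rho\le1/2$, put
\[
U_n(\rho)=\max_{|\beta|=n}\norm{\partial_x^\beta u}_{L^2(Q_{(1-\rho)r})},\qquad
V_n(\rho)=\max_{|\beta|=n}\norm{\partial_x^\beta u}_{L^\infty_tL^2_x(Q_{(1-\rho)r})}.
\]

\begin{lemma}\label{lem:gevrey}
There are $C_0,H\ge1$ such that, for all $n\ge0$ and $0<\rho\le1/2$,
\begin{equation}\label{gev}
U_n(\rho)\le\mu_n(\rho),\quad V_n(\rho)\le\mu_{n+1}(\rho),\quad\text{where }
\mu_n(\rho)=C_0(H\rho^{-3})^{(n-10)_+}(n!)^3 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $C_0$ so that \eqref{gev} holds for $n\le10$. Below, $C$ does not depend
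on $n$, $\rho$ or $H$. Let $n\ge11$, and assume \eqref{gev} at all lower orders.
Put $d=\rho/n$ and $\rho'=\rho-d$. Note that $\mu_j(\rho')\le C\mu_j(\rho)$ for
$j\le n$, and that
\begin{equation}\label{ratio}
\mu_n(\rho)=Hd^{-3}\mu_{n-1}(\rho),\qquad\mu_{n+1}(\rho)\ge Hd^{-3}\mu_n(\rho).
\end{equation}

{\it Step 1. The nonlinear terms.} Let $|\beta|=n-1$ and
$\omega=\partial_x^\beta\curl u$. Then
$(\partial_t+u\cdot\nabla-\Dh)\omega=\mathcal G$. By Leibniz's formula,
$\mathcal G$ is a sum over $1\le j\le n$ of products of a derivative of $u$ of
order $j$ with one of order $n+1-j$. The total coefficient for a given $j$ is at
most $C\binom nj$.

On $Q_{(1-\rho')r}$, the terms with $j=1$ and $j=n$ have $L^2$ norm at most
$CnU_n(\rho')$. For the others, let $i=\min\{j,n+1-j\}\ge2$. By the Sobolev
embedding and the induction hypothesis, the factor of order $i$ is bounded
pointwise by $C\mu_{i+3}(\rho)$. The other factor has $L^2$ norm at most
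$C\mu_{n+1-i}(\rho)$. For $2\le i\le(n+1)/2$ we have
$(i-7)_++(n-9-i)_+\le n-11$. Moreover,
\[
\sum_i\binom{n+1}i\big((i+3)!\,(n+1-i)!\big)^3
\le((n+1)!)^3\sum_i(i+3)^9\binom{n+1}i^{-2}\le C(n!)^3,
\]
since the last sum is $O(n^{-4})$, as one sees by treating $i\le6$ and $i\ge7$
separately. Therefore
\[
\norm{\mathcal G}_{L^2(Q_{(1-\rho')r})}\le CnX,\qquad
X=U_n(\rho')+H^{-1}\mu_n(\rho).
\]

{\it Step 2. The localized vorticity.} Let $\phi$ be supported in
$Q_{(1-\rho')r}$, equal to $1$ on $Q_{(1-\rho)r}$, with derivatives of order
$j\le2$ bounded by $Cd^{-j}$. Then $f=\phi\omega$ satisfies
\[
\partial_tf+\partial_3(\bar af)-\Dh f=\dvh F+g,
\]
with $F=-u_\hh\otimes f-2\nh\phi\otimes\omega$ and
$g=\phi\mathcal G+(\partial_t\phi+u\cdot\nabla\phi+\Dh\phi)\omega$. We have
$\norm f\le CX$, $\norm F\le Cd^{-1}X$ and $\norm g\le Cd^{-2}X$. The energy
estimate gives
\begin{equation}\label{fenergy}
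\norm f_{L^\infty_tL^2_x}+\norm{\nh f}\le Cd^{-1}X .
\end{equation}
Since $\partial_3\bar a$ is bounded, we have
$\norm{\partial_3[P^\vv_k,\bar a]f}\le C\norm f$. Corollary \ref{cor:sub} then
gives, for large $k$,
\[
\norm{P^\vv_kf}\le C\big(k^{-1/3}d^{-1}+k^{-2/3}d^{-2}\big)X .
\]
Let $K=(N/d)^3$, where $N$ is a large constant. Let $f^\flat$ be the Fourier
projection of $f$ on $\{|\xi_\hh|\le K,\ |\xi_3|\le K\}$. Summing the last bound
over $k\ge K/2$ and using \eqref{fenergy}, we find
$\norm{f-f^\flat}\le CN^{-1}X$. On the other hand,
$f=\curl(\phi\,\partial_x^\beta u)-\nabla\phi\times\partial_x^\beta u$, so that
$\norm{f^\flat}\le CKU_{n-1}(\rho')$.

{\it Step 3. Conclusion.} Since $\dv u=0$, at each time we have
\begin{equation}\label{divcurl}
\norm{\nabla(\phi\,\partial_x^\beta u)}_{L^2_x}\le\norm f_{L^2_x}
+C\big\Vert|\nabla\phi|\,\partial_x^\beta u\big\Vert_{L^2_x}.
\end{equation}
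With Step 2 and \eqref{ratio}, this yields
\[
U_n(\rho)\le CN^{-1}U_n(\rho')+CN^3H^{-1}\mu_n(\rho).
\]
The number $M=\sup_\rho U_n(\rho)/\mu_n(\rho)$ is finite by Lemma
\ref{lem:smooth}, and it satisfies $M\le CN^{-1}M+CN^3H^{-1}$. Choosing first
$N$ and then $H$ large, independently of $n$, we get $M\le1$. Finally,
\eqref{divcurl}, \eqref{fenergy} and \eqref{ratio} give
\[
V_n(\rho)\le Cd^{-1}\big(X+V_{n-1}(\rho')\big)\le Cd^{-1}\mu_n(\rho)\le\mu_{n+1}(\rho)
\]
for $H$ large. This closes the induction.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{thm:criterion}]
The limit $b(0)$ exists by Proposition \ref{prop:persist}. If it is nonzero,
Lemma \ref{lem:smooth}, Lemma \ref{lem:gevrey} with $\rho=1/2$, and the Sobolev
embedding show that $0$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partial}]
Take $\alpha=q_0/q$, and let $\mathcal E$ be the set where \eqref{morrey} fails.
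For a locally integrable function $g$ and $0<d<5$, the set where
$\limsup_{r\to0}r^{-d}\int_{Q_r(z)}|g|>0$ is $\mathcal H^d$-negligible. This is
the usual consequence of Vitali's covering lemma; see \cite{CKN}. Hence
$\mathcal H^{3+\alpha}(\mathcal E)=0$, and Theorem \ref{thm:criterion} applies
outside $\mathcal E$. The last assertion follows because $\mathcal E$ has
Lebesgue measure zero and $b=\nh u_3$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:holder}]
Use \eqref{LEI} with $\ell=u_\hh(z)$ and a standard cutoff adapted to
$Q_{2r}(z)$, and recall that $\nh u_3\in L^m_\loc$. We obtain
$E(z,r)\le Cr^\alpha$ for some $\alpha>0$, locally uniformly in $z$. By
\eqref{summable}, the series $\sum\nh A_\lambda$ converges uniformly on $Q_R$.
So $\nh u_3$ is continuous and equal to $b$, and Theorem \ref{thm:criterion}
applies at every point.
\end{proof}

\section{Proof of Theorem \ref{thm:whole}: smoothing in the whole space}
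\label{sec:whole}

The Gagliardo-Nirenberg inequality in $x_\hh$ gives, for $2\le q<\infty$,
\begin{equation}\label{GN}
\norm{u(t)}_{L^q}^q\le C\norm{u(t)}_{L^2}^2\,
\norm{\nh u(t)}_{L^\infty_\vv L^2_\hh}^{q-2}.
\end{equation}
Hence $u\in L^4((0,T)\times\R^3)$, and $u(t)\in L^q$ for almost every $t$. We
take $u$ weakly continuous in $L^2$. Define $\pi$ and $\Pi$ by \eqref{pi} with
$v=u$. They belong to $L^2((0,T)\times\R^3)$. Moreover $p=\pi-u_3^2$, and
\eqref{eqa} holds everywhere with $p_*=0$.

\subsection{Higher integrability}

\begin{proof}[Proof of assertion (i)]
Fix $2\le q<\infty$ and an interval $I=(t_0,t_1)$ with $u(t_0)\in L^q$. Let
\[
Y_q=L^{2q}(I;L^q_\vv L^{2q}_\hh),\qquad Z_q=L^l(I;L^q_\vv L^l_\hh),\qquad
\frac1l=\frac12+\frac1{2q}.
\]

{\it Step 1. A linear problem.} For $F\in Z_2\cap Z_q$, consider
\begin{equation}\label{linear}
\partial_tw+\dv(u\otimes w)-\Dh w=F,\qquad w(t_0)=u(t_0).
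\end{equation}
Suppose first that the drift and the data are smooth. For each component of $w$,
the $L^q$ energy identity bounds $|w|^{q/2}$ in $L^\infty_tL^2_x$ and its
horizontal gradient in $L^2_{t,x}$. Ladyzhenskaya's inequality in $x_\hh$ then
bounds $w$ in $Y_q$. Since
$\int|F||w|^{q-1}\le\norm F_{Z_q}\norm w_{Y_q}^{q-1}$, we get
\begin{equation}\label{Lq}
\norm w_{L^\infty(I;L^q)}+\norm w_{Y_q}\le C_q\big(\norm{w(t_0)}_{L^q}+\norm F_{Z_q}\big),
\end{equation}
with $C_q$ independent of the drift. By mollification and weak compactness,
\eqref{linear} has a solution that satisfies \eqref{Lq}, with
$w\in L^\infty_tL^2_x$ and $\nh w\in L^2_{t,x}$. It is unique in the latter class
by Appendix \ref{sec:app}.

{\it Step 2. The pressure.} Every term of $\pi$ contains a horizontal
derivative, and $\partial_3u_3=-\dvh u_\hh$. Hence $-\nabla p=\mathcal Tu$, where
$\mathcal Tw$ is a linear combination of products $w_k\partial_iu_j$ with
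$i\le2$ and of their images under double Riesz transforms. Riesz transforms are
bounded on mixed Lebesgue spaces whose exponents lie in $(1,\infty)$ \cite{BCP}.
Therefore
\[
\norm{\mathcal Tw}_{Z_q}\le C_q\norm{\nh u}_{L^2(I;L^\infty_\vv L^2_\hh)}\norm w_{Y_q},
\]
and likewise with $2$ in place of $q$.

{\it Step 3. Conclusion.} Suppose that
$\norm{\nh u}_{L^2(I;L^\infty_\vv L^2_\hh)}$ is small, depending only on $q$.
Then the map sending $\tilde w$ to the solution of \eqref{linear} with
$F=\mathcal T\tilde w$ is a contraction both on $Y_2$ and on $Y_2\cap Y_q$. Its
fixed point in $Y_2$ is $u$. Hence $u\in Y_q$, and $u\in L^\infty(I;L^q)$ by
\eqref{Lq}. By \eqref{class}, finitely many such intervals cover $(t_0,T)$. By
\eqref{GN}, $t_0$ can be taken arbitrarily small. So $(u,p)$ is of class $q$ for
every finite $q$. The bound on the dimension follows by intersecting the
exceptional sets of Theorem \ref{thm:partial}.
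\end{proof}

\subsection{The vertical velocity does not vanish on a plane}
The following lemma is a virial identity on horizontal planes.

\begin{lemma}\label{lem:virial}
Let $\Sigma=\{(t,x_3):\ u_3(t,\cdot,x_3)\equiv0\}$. Then
$u(t,\cdot,x_3)\equiv0$ for almost every $(t,x_3)\in\Sigma$.
\end{lemma}

\begin{proof}
Let $\phi$ be a Schwartz function of $x_\hh$. Define two functions of $(t,x_3)$
by
\[
\psi=\int u_3\phi\,dx_\hh,\qquad\Psi=\int\Pi\cdot\nh\phi\,dx_\hh .
\]
By \eqref{eqa}, \eqref{pi} and \eqref{piid},
\begin{align*}
\partial_t\psi&=\int\big(u_3\Dh\phi-u_3u_\hh\cdot\nh\phi\big)\,dx_\hh-\Psi,\\
\partial_3\Psi&=-\int\big((\pi-u_3^2)\Dh\phi+u_\hh\otimes u_\hh:\nh^2\phi\big)\,dx_\hh .
\end{align*}
Both right-hand sides are square integrable. A locally integrable weak partial
derivative of a function vanishes almost everywhere on the zero set of that
function. Since $\psi=0$ on $\Sigma$, the first identity gives $\Psi=0$ almost
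everywhere on $\Sigma$. The second then gives
\begin{equation}\label{virial}
\int\big(\pi\Dh\phi+u_\hh\otimes u_\hh:\nh^2\phi\big)\,dx_\hh=0
\quad\text{almost everywhere on }\Sigma .
\end{equation}
Take $\phi=\phi_n=n^2e^{-|x_\hh|^2/(2n^2)}$ with $n\in\mathbb N$. The matrices
$\nh^2\phi_n$ are uniformly bounded and converge pointwise to $-\mathrm{Id}$. By
\eqref{green}, the horizontal Fourier transform of $\pi$ is bounded by
$C|\xi_\hh|\,\norm{u(t)}_{L^2}^2$. Hence $\int\pi\Dh\phi_n\,dx_\hh=O(1/n)$.
Letting $n\to\infty$ in \eqref{virial}, we obtain $\int|u_\hh|^2dx_\hh=0$ almost
everywhere on $\Sigma$.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{thm:whole}]
By Lemma \ref{lem:virial}, for almost every $(t,x_3)$ such that
$u(t,\cdot,x_3)\not\equiv0$, the function $u_3(t,\cdot,x_3)$ is a nonzero element
of $H^1(\R^2)$. Its gradient is then nonzero on a set of positive area. By
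assertion (i), Theorem \ref{thm:partial} and Fubini's theorem, on almost every
plane almost every point with $\nh u_3\ne0$ is regular. This proves (ii).
\end{proof}

\appendix
\section{Renormalization and the local energy inequality}\label{sec:app}

The following lemma is an application of \cite{DL}. A two-dimensional version
is in \cite{DW}.

\begin{lemma}\label{lem:renorm}
Let $\dv u=0$ and $u,\nh u,w,\nh w,G\in L^2_\loc$, where $w$ is scalar and
\[
\partial_tw+\dv(uw)-\Dh w=\dvh G .
\]
If $\Phi\in C^2(\R)$ has bounded first and second derivatives, then
\[
\partial_t\Phi(w)+\dv\big(u\Phi(w)\big)-\Dh\Phi(w)
=\dvh\big(\Phi'(w)G\big)-\Phi''(w)\big(|\nh w|^2+G\cdot\nh w\big).
\]
\end{lemma}

\begin{proof}
Let the subscript $\eps$ denote mollification in $x_3$. Since
$\partial_3u_3=-\dvh u_\hh\in L^2_\loc$, the commutator lemma of \cite{DL} in the
variable $x_3$ shows that
$\partial_3(u_3w)_\eps-\partial_3(u_3w_\eps)\to0$ in $L^1_\loc$. Moreover,
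$\dvh(u_\hh w)_\eps$ and $\dvh(u_\hh w_\eps)$ both tend to $\dvh(u_\hh w)$ in
$L^1_\loc$. Thus
\[
\partial_tw_\eps+u\cdot\nabla w_\eps-\Dh w_\eps=\dvh G_\eps+r_\eps,\qquad
r_\eps\to0\ \text{in }L^1_\loc .
\]
Here $\nabla w_\eps\in L^2_\loc$ and
$\partial_tw_\eps\in L^1_\loc+\dvh L^2_\loc$. So we may multiply by
$\Phi'(w_\eps)$ and use the chain rule, as a further mollification in
$(t,x_\hh)$ shows. It remains to let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of inequality \eqref{LEI}]
Apply Lemma \ref{lem:renorm} to $w_i=u_i-\ell_i$, $i=1,2$, with $G=-pe_i$. Let
$\Phi(s)$ tend to $s^2$ with $\Phi''$ uniformly bounded. Dominated convergence
applies because $u\in L^4_\loc$ and $p\in L^2_\loc$. Summing over $i$, we get
\[
2\int|\nh w|^2\phi=\int|w|^2\big(\partial_t\phi+u\cdot\nabla\phi+\Dh\phi\big)
+2\int p\,\dvh(\phi w).
\]
Since $2|p\dvh w|\le|\nh w|^2+2p^2$, inequality \eqref{LEI} follows.
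\end{proof}

\begin{proof}[Proof of uniqueness for \eqref{linear}]
Let $w$ be a component of the difference of two solutions, extended by zero for
$t<t_0$. Apply Lemma \ref{lem:renorm} with $G=0$ and the convex function
$\Phi(s)=\sqrt{1+s^2}-1$. As $0\le\Phi(s)\le\min\{|s|,s^2\}$, both $\Phi(w)$ and
$u\Phi(w)$ are integrable. Integrating in space, we find that
$\int\Phi(w)\,dx$ is nonincreasing. Hence $w=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABN} D. Albritton, R. Beekie and M. Novack, Enhanced dissipation and
H\"ormander's hypoellipticity, arXiv:2105.12308.

\bibitem{BCZ} J. Bedrossian and M. Coti Zelati, Enhanced dissipation,
hypoellipticity, and anomalous small noise inviscid limits in shear flows,
\emph{Arch. Ration. Mech. Anal.} 224 (2017), 1161--1204.

\bibitem{BCP} A. Benedek, A.-P. Calder\'on and R. Panzone, Convolution operators
on Banach space valued functions, \emph{Proc. Nat. Acad. Sci. U.S.A.} 48 (1962),
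356--365.

\bibitem{Bony} J.-M. Bony, Calcul symbolique et propagation des singularit\'es
pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, \emph{Ann. Sci.
\'Ecole Norm. Sup.} 14 (1981), 209--246.

\bibitem{Bou} F. Bouchut, Hypoelliptic regularity in kinetic equations,
\emph{J. Math. Pures Appl.} 81 (2002), 1135--1159.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of
suitable weak solutions of the Navier-Stokes equations, \emph{Comm. Pure Appl.
Math.} 35 (1982), 771--831.

\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, Fluids
with anisotropic viscosity, \emph{M2AN Math. Model. Numer. Anal.} 34 (2000),
315--335.

\bibitem{CZ} J.-Y. Chemin and P. Zhang, On the global wellposedness to the 3-D
incompressible anisotropic Navier-Stokes equations, \emph{Comm. Math. Phys.} 272
(2007), 529--566.

\bibitem{DW} J. Demmel and E. Wiedemann, Energy rigidity and weak-strong
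uniqueness for the 2D anisotropic Navier-Stokes equations, arXiv:2608.19931.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations,
transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{FT} C. Foias and R. Temam, Gevrey class regularity for the solutions of
the Navier-Stokes equations, \emph{J. Funct. Anal.} 87 (1989), 359--369.

\bibitem{FL} M. Fujii and Y. Li, Analyticity in space and time for global
solutions to the anisotropic Navier-Stokes equations in the critical
$L^p(\R^3)$ framework, arXiv:2511.20482.

\bibitem{GY} I. Gallagher and A. Yotopoulos, Large, global solutions to the
three-dimensional Navier-Stokes equations without vertical viscosity,
arXiv:2202.11536.

\bibitem{Hor} L. H\"ormander, Hypoelliptic second order differential equations,
\emph{Acta Math.} 119 (1967), 147--171.

\bibitem{Ift} D. Iftimie, A uniqueness result for the Navier-Stokes equations
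with vanishing vertical viscosity, \emph{SIAM J. Math. Anal.} 33 (2002),
1483--1493.

\bibitem{JLY} H. Jia, Z. Lei and C. Yuan, Global well-posedness and regularity
of the dynamical Prandtl equation, arXiv:2606.13134.

\bibitem{LWX} W.-X. Li, D. Wu and C.-J. Xu, Gevrey class smoothing effect for
the Prandtl equation, \emph{SIAM J. Math. Anal.} 48 (2016), 1672--1726.

\bibitem{LXZ} W.-X. Li, Z. Xu and P. Zhang, Global Gevrey solution of 3D
anisotropic Navier-Stokes system in a strip domain, arXiv:2511.15050.

\bibitem{Lin} F. Lin, A new proof of the Caffarelli-Kohn-Nirenberg theorem,
\emph{Comm. Pure Appl. Math.} 51 (1998), 241--257.

\bibitem{LZ} N. Liu and P. Zhang, Global small analytic solution of 3-D
anisotropic Navier-Stokes system (2024), MR4816041.

\bibitem{Pai} M. Paicu, \'Equation anisotrope de Navier-Stokes dans des espaces
critiques, \emph{Rev. Mat. Iberoamericana} 21 (2005), 179--235.

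\bibitem{PR} M. Paicu and G. Raugel, Anisotropic Navier-Stokes equations in a
bounded cylindrical domain, arXiv:0809.5190.

\bibitem{Ped} J. Pedlosky, \emph{Geophysical Fluid Dynamics}, second edition,
Springer, 1987.

\bibitem{PS} B. Perthame and P. E. Souganidis, A limiting case for velocity
averaging, \emph{Ann. Sci. \'Ecole Norm. Sup.} 31 (1998), 591--598.

\bibitem{Ser} J. Serrin, On the interior regularity of weak solutions of the
Navier-Stokes equations, \emph{Arch. Rational Mech. Anal.} 9 (1962), 187--195.

\end{thebibliography}

\end{document}
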